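\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\At}{\mathsf{At}}
\newcommand{\QMSO}{\mathsf{QMSO}}
\newcommand{\muS}{\mu\mathsf{S}}
\newcommand{\ST}{\mathsf{ST}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sug}[1]{\langle #1\rangle}
\newcommand{\diabind}[3]{#1\Diamond\lceil #2:#3\rceil}

\title{A Janin--Walukiewicz Theorem\\ for Quantitative Probabilistic Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

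\begin{document}
\maketitle

\begin{abstract}
The Janin--Walukiewicz theorem identifies the modal $\mu$-calculus as the bisimulation-invariant fragment of monadic second-order logic. We prove a real-valued counterpart for probabilistic transition systems. We extend quantitative probabilistic first-order logic by quantifiers over crisp and fuzzy sets. A formula of the resulting logic is non-expansive w.r.t.\ $\epsilon$-bisimulation distance if and only if it is a uniform limit of formulas of a quantitative $\mu$-calculus whose modality is the Sugeno integral. Up to scaling, this calculus approximates every formula that is invariant under exact probabilistic bisimilarity.

The problem was originally posed for the expectation modality and the Kantorovich distance, and we show that in this form it has a negative answer for two natural choices of logic. In our second-order logic, the fragment that is non-expansive for this distance collapses to modal logic. Once the logic is given the comparisons needed to define fixed points of expectations, it contains a non-expansive formula that the probabilistic $\mu$-calculus cannot approximate.
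\end{abstract}

\section{Introduction}

Two probabilistic transition systems that are meant to describe the same process are seldom bisimilar in the sense of Larsen and Skou~\cite{LS91}, since a slight error in one transition probability can separate them. Such systems are therefore compared by \emph{behavioural distances}, of which two are well established. The \emph{Kantorovich distance}~\cite{DGJP04,BW05} averages the discrepancies between successors, so that small errors add up along a run. The $\epsilon$-bisimulation distance of Desharnais, Laviolette and Tracol~\cite{DLT08} tolerates an error of~$\epsilon$ anew in each step. We call it the \emph{Prokhorov distance}, after the metric on distributions that underlies it~\cite{DS25}. Each distance has a characteristic real-valued modal logic. The modality takes expected values in the first case~\cite{BW05} and Sugeno integrals in the second~\cite{WSNKF25,FSWKN26}.

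For relational systems, two theorems measure the expressive power of modal formalisms. By van Benthem's theorem~\cite{Ben76}, modal logic expresses all bisimulation-invariant first-order properties. By the theorem of Janin and Walukiewicz~\cite{JW96}, the modal $\mu$-calculus does the same for monadic second-order logic. Wild, Schr\"oder, Pattinson and K\"onig~\cite{WSPK18} proved a quantitative probabilistic version of the first theorem: first-order formulas that are non-expansive w.r.t.\ Kantorovich distance can be approximated by modal formulas. They asked for a version of the second, which would locate the probabilistic $\mu$-calculus inside a suitable quantitative monadic second-order logic. This is the version that covers safety, liveness and other properties of long-run behaviour.

We prove a theorem of this kind. Let $\QMSO$ be the first-order logic of~\cite{WSPK18} extended by quantifiers over crisp and fuzzy sets of states. We also admit arbitrary Lipschitz connectives, such as those of \L{}ukasiewicz logic. The \emph{Sugeno $\mu$-calculus} adds least and greatest fixed points to the modal logic of the Sugeno integral, and it translates into $\QMSO$. Our main result (Theorem~\ref{thm:main}) says that
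\begin{quote}
\emph{a formula of $\QMSO$ is non-expansive w.r.t.\ Prokhorov distance if and only if it can be approximated, uniformly over all systems, by formulas of the Sugeno $\mu$-calculus.}
\end{quote}
The distance is dictated by the logic. Every formula of $\QMSO$ that is invariant under \emph{exact} bisimilarity turns out to be Lipschitz w.r.t.\ Prokhorov distance. Hence scalar multiples of formulas of the calculus approximate all invariant formulas.

The calculus that the question in~\cite{WSPK18} refers to is a different one, with expectation as its modality. We show that the change of modality cannot be avoided in $\QMSO$, and that the evident way of strengthening the logic does not help.
\begin{itemize}
\item Every formula of $\QMSO$ that is non-expansive w.r.t.\ Kantorovich distance can be approximated by modal formulas \emph{without fixed points} (Theorem~\ref{thm:collapse}). So this fragment is too small. For instance, it does not contain reachability probabilities.
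\item Fixed points of expectations become definable, by the Knaster--Tarski formula, when crisp comparisons of truth values are added. But then the non-expansive fragment is too large. It contains a formula at distance at least $1/10$ from every formula of the probabilistic $\mu$-calculus, whichever semialgebraic connectives that calculus is given (Theorem~\ref{thm:nogo}).
\end{itemize}

Neither of the existing proof strategies yields the main theorem. The first-order result rests on a Stone--Weierstra\ss{} argument in a totally bounded space of behaviours, and at unbounded depth this space is not totally bounded. Janin and Walukiewicz duplicate every successor infinitely often and then translate an automaton transition by transition. Probability mass cannot be duplicated. Moreover, automata only approximate a formula of $\QMSO$, so their languages need not be closed under bisimilarity even if the formula is invariant.

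Our proof turns on the order in which two parameters are chosen. The number of states of the approximating automata does not depend on the branching of the input. This gives a bound~$K$ on the size of a model on which our approximation could fail, \emph{before} the approximating formula has been written down. We then choose $N$ much larger than~$K$ and express in the calculus the distance to the set of uniform $N$-ary trees accepted by an automaton. On models with $K$ states, this expression is correct up to a rounding error.

We define the logics in Section~\ref{sec:logics} and the distances in Section~\ref{sec:distances}, where we also derive Lipschitz continuity from invariance. Section~\ref{sec:automata} provides the automata and the bound~$K$, and Section~\ref{sec:distaut} the formula for the distance to an automaton. The main theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:expectation} treats the expectation modality.

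\paragraph{Related Work}
Quantitative van Benthem theorems are known for fuzzy~\cite{WSPK18f}, probabilistic~\cite{WSPK18} and coalgebraic~\cite{WS21} modal logics. They concern first-order formulas and bounded depth. In the two-valued setting, Enqvist, Seifan and Venema~\cite{ESV17} extend the Janin--Walukiewicz theorem to functors that admit what they call an adequate uniform construction, and Colcombet, Doumane and Kuperberg~\cite{CDK25} prove it over finite transition systems. We know of no earlier theorem of this kind for non-expansive real-valued formulas.

Probabilistic $\mu$-calculi based on expectation go back to~\cite{HK97,MM97}; see also~\cite{MS17}. The Sugeno integral is the `generally' modality of Schr\"oder and Pattinson~\cite{SP11}, and its connection with Prokhorov distance is due to~\cite{WSNKF25,FSWKN26}. The level sets of our calculus are essentially those definable in the two-valued probabilistic $\mu$-calculus of~\cite{CKP11}.

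The automata constructions in Section~\ref{sec:automata} adapt those of~\cite{GH82,Wal02,ESV17}. We include proofs because we depend on the uniformity of their bounds. Product constructions that turn approximate bisimulations into perturbations, as in Lemma~\ref{lem:lipschitz}, appear in work of Spork et al.~\cite{SBKPQ24,SBKKP25}. Moyasari et al.~\cite{MBGK26} relate approximate acceptance to the distance from an accepted tree, for binary trees and automata without an acceptance condition at infinity. Lemma~\ref{lem:distaut} is a statement in the same spirit.

\section{Quantitative Probabilistic Logics}\label{sec:logics}

We use the models of~\cite{WSPK18}, over a finite non-empty set $\At$ of atoms. A \emph{model} $\CA$ has a set $A$ of states, a map $p\colon A\to[0,1]$ for each $p\in\At$, and for each state~$a$ a measure $\pi_a$ on~$A$. This measure is either a discrete probability distribution ($a$ is \emph{transient}) or zero ($a$ is \emph{terminating}). The \emph{successors} of~$a$ are the states $b$ with $\pi_a(b)>0$. We put $t(a)=\pi_a(A)$ and call
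\[
\ell(a)=\big((p(a))_{p\in\At},\,t(a)\big)\in[0,1]^\At\times\{0,1\}
\]
the \emph{label} of~$a$. Labels are compared in the maximum norm. In particular, states whose labels are at distance less than~$1$ are both transient or both terminating.

On $[0,1]$ we write $\land,\lor$ for minimum and maximum, $\neg u=1-u$, $u\ominus v=\max(u-v,0)$ and $u\oplus v=\min(u+v,1)$. The \emph{Zadeh connectives} are $\land$, $\lor$, $\neg$, the rational constants~$c$, and the shifts $\ominus\, c$ and $\oplus\, c$.

For $[0,1]$-valued properties $\phi,\psi$ of states, $\norm{\phi-\psi}$ is the supremum of $|\phi(a)-\psi(a)|$ over all states of all models. We say that $\phi$ is \emph{approximable} by a class of formulas if for every $\epsilon>0$ the class contains some $\psi$ with $\norm{\phi-\psi}\le\epsilon$.

\subsection{Quantitative Monadic Second-Order Logic}

The formulas of $\QMSO$ are
\[
\phi::=p(x)\mid X(x)\mid x=y\mid f(\phi_1,\dots,\phi_n)\mid\exists x.\,\phi\mid\exists X.\,\phi\mid\diabind{x}{y}{\phi},
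\]
where $f$ is any Lipschitz map $[0,1]^n\to[0,1]$ and $n\ge0$. Set variables are either \emph{crisp}, ranging over maps $A\to\{0,1\}$, or \emph{fuzzy}, ranging over maps $A\to[0,1]$. Equality takes values in $\{0,1\}$, $\exists$ is a supremum, and $\forall=\neg\exists\neg$ is an infimum. The formula $\diabind{x}{y}{\phi}$ binds~$y$ and denotes $\int\phi\dif\pi_x$, with $y$ as the variable of integration. When we write $\phi(x)$, we mean that $x$ is the only free variable of either kind.

The formulas with Zadeh connectives and without set variables form the first-order logic of~\cite{WSPK18}. The formula $\diabind{x}{y}{1}$ defines $t(x)$.

\subsection{Two Quantitative $\mu$-Calculi}

By the \emph{probabilistic $\mu$-calculus} we mean the language
\[
\psi::=p\mid X\mid f(\psi_1,\dots,\psi_n)\mid\Diamond\psi\mid\mu X.\,\psi\mid\nu X.\,\psi,
\]
where $f\colon[0,1]^n\to[0,1]$ is semialgebraic and the body of each fixed point is monotone in the bound variable. Formulas denote maps $A\to[0,1]$, with $(\Diamond\psi)(a)=\int\psi\dif\pi_a$, and fixed points are taken in the lattice $[0,1]^A$. The definition is generous on purpose: it includes \L{}ukasiewicz connectives, products and thresholds. Closed formulas with Zadeh connectives and without fixed points are the \emph{modal formulas} of~\cite{WSPK18}.

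\begin{defn}
The \emph{Sugeno $\mu$-calculus} $\muS$ has the formulas
\[
\psi::=c\mid p\mid X\mid\psi\land\psi\mid\psi\lor\psi\mid\sug{r}\psi\mid\mu X.\,\psi\mid\nu X.\,\psi\mid\neg\chi\mid\chi\ominus c,
\]
where $c,r\in\mathbb Q\cap[0,1]$ and $\chi$ is a closed formula. Fixed points are again taken in $[0,1]^A$, and
\[
(\sug{r}\psi)(a)=\sup_{s\in[0,1]}\min\big(s,\ \pi_a(\psi\ge s)+r\big).
\]
\end{defn}

\noindent Thus $\sug0$ is the Sugeno integral, and $\sug r\psi=\sug0(\psi\ominus r)\oplus r$ is a shifted version of it. Note that $\sug01=t$.

\begin{expl}
The value of $\nu X.\,p\land\sug0X$ at~$a$ is the supremum of all~$s$ for which $a$ lies in a set $Z$ with $p(b)\ge s$ and $\pi_b(Z)\ge s$ for all $b\in Z$. It measures how reliably each single step maintains the invariant~$p$.
\end{expl}

The calculus $\muS$ can be evaluated level by level. Let $0<s<1$. A set $U\subseteq A$ is an \emph{$s$-cut} of $f\colon A\to[0,1]$ if
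\[
\{f>s\}\subseteq U\subseteq\{f\ge s\}.
\]
Two maps that have a common $s$-cut for every~$s$ are equal. Given sets as values of the free variables, we define $\sem\psi_s\subseteq A$ as follows. We read $\land,\lor$ as $\cap,\cup$, take fixed points in the powerset of~$A$, and put
\[
\sem{\sug r\psi}_s=\{a\mid\pi_a(\sem\psi_s)+r\ge s\}.
\]
For $\psi$ of the form $c$, $p$, $\neg\chi$ or $\chi\ominus c$, we put $\sem\psi_s=\{\psi\ge s\}$.

\begin{lem}\label{lem:cut}
For closed $\psi\in\muS$, the set $\sem\psi_s$ is an $s$-cut of~$\psi$.
\end{lem}
\begin{proof}
We prove the same for open formulas by induction, assuming that the set assigned to each variable is an $s$-cut of the map assigned to it. Being an $s$-cut is preserved by arbitrary joins and meets. This settles $\land$ and~$\lor$, and it settles fixed points by running the two transfinite iterations in parallel.

For the modality, let $U$ be an $s$-cut of~$f$. If $(\sug rf)(a)>s$, then $\pi_a(f\ge s')+r>s$ for some $s'>s$, so $\pi_a(U)+r\ge s$. If $\pi_a(U)+r\ge s$, then $\pi_a(f\ge s)+r\ge s$, so $(\sug rf)(a)\ge s$.
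\end{proof}

The \emph{standard translation} of $\muS$ into $\QMSO$ sends $p$ to $p(x)$ and $X$ to $X(x)$, commutes with the connectives, and is otherwise given by
\begin{align*}
\ST_x(\sug r\psi)&=\exists Z.\ \big(\diabind xy{Z(y)}\oplus r\big)\land\forall y.\,(\neg Z(y)\lor\ST_y(\psi)),\\
\ST_x(\nu X.\,\psi)&=\exists X.\ X(x)\land\forall y.\,(\neg X(y)\lor\ST_y(\psi)),\\
\ST_x(\mu X.\,\psi)&=\forall X.\ X(x)\lor\exists y.\,(\neg X(y)\land\ST_y(\psi)).
\end{align*}
Here $Z$ is fresh and all set variables are crisp.

\begin{lem}\label{lem:st}
Every closed $\psi\in\muS$ has the same value as $\ST_x(\psi)$ at every state.
\end{lem}
\begin{proof}
We show by induction that under every crisp valuation, $\sem\psi_s$ is an $s$-cut of $\ST_x(\psi)$. For closed formulas this gives the claim by Lemma~\ref{lem:cut}, which in turn handles the cases $\neg\chi$ and $\chi\ominus c$. Only the three displayed cases need an argument.

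If $\ST_x(\sug r\psi)$ exceeds $s$ at~$a$, then some $Z\subseteq\sem\psi_s$ has $\pi_a(Z)+r>s$. Conversely, for $a\in\sem{\sug r\psi}_s$ the choice $Z=\sem\psi_s$ gives a value of at least~$s$.

If $\ST_x(\nu X.\,\psi)$ exceeds $s$ at~$a$, then $a$ lies in a post-fixed point of $X\mapsto\sem\psi_s$. Conversely, the greatest fixed point witnesses a value of at least~$s$ at each of its elements.

Finally let $P=\sem{\mu X.\,\psi}_s$. For $a\notin P$, the choice $X=P$ gives a value of at most~$s$. For $a\in P$, every $X$ either contains~$a$ or is not a pre-fixed point, and in both cases it gives a value of at least~$s$.
\end{proof}

\noindent The translation uses only Zadeh connectives and crisp sets. So our main theorem holds for every logic between this small fragment and full $\QMSO$.

\section{Behavioural Distances}\label{sec:distances}

A \emph{coupling} of $\pi_a$ and $\pi_b$ is a measure on $A\times B$ with these marginals. Couplings exist when $a$ and $b$ are both transient or both terminating.

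\begin{defn}
Let $0\le\epsilon<1$. A relation $R\subseteq A\times B$ is an \emph{$\epsilon$-bisimulation} if for all $(a,b)\in R$ we have $\norm{\ell(a)-\ell(b)}\le\epsilon$, and some coupling of $\pi_a$ and $\pi_b$ has mass at most~$\epsilon$ outside~$R$. The \emph{Prokhorov distance} $d^P(a,b)$ is the infimum of all~$\epsilon$ such that some $\epsilon$-bisimulation contains $(a,b)$, and is~$1$ if there is none. States related by a $0$-bisimulation are \emph{bisimilar}.
\end{defn}

\noindent This is the distance of~\cite{DLT08}, written with couplings and extended to real-valued atoms. To check the coupling condition at transient states, it suffices to find a measure on~$R$ of mass at least $1-\epsilon$ with marginals at most $\pi_a$ and~$\pi_b$. The remaining mass can be coupled arbitrarily.

\begin{defn}
For $d\colon A\times B\to[0,1]$ put
\[
F(d)(a,b)=\norm{\ell(a)-\ell(b)}\lor\inf_\omega\textstyle\int d\dif\omega,
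\]
where $\omega$ ranges over the couplings of $\pi_a$ and $\pi_b$, and $\inf\emptyset=1$. The \emph{Kantorovich distance} $d^K$ is the least fixed point of~$F$, and the \emph{depth-$n$ distance} is $d_n=F^n(0)$.
\end{defn}

\noindent These are the distances of~\cite{WSPK18}. There $d^K$ is presented by a game, whose winning strategies correspond to pre-fixed points of~$F$.

A property $\phi$ is \emph{non-expansive} w.r.t.\ a distance~$d$ if $|\phi(a)-\phi(b)|\le d(a,b)$ for all states of all models. It is \emph{invariant} if it agrees on bisimilar states. Bisimilar states have distance~$0$ under both $d^P$ and~$d^K$, so non-expansive properties are invariant.

\begin{lem}\label{lem:nonexp}
Closed formulas of $\muS$ are non-expansive w.r.t.~$d^P$. Closed formulas of the probabilistic $\mu$-calculus with Zadeh connectives, even with irrational constants, are non-expansive w.r.t.~$d^K$.
\end{lem}
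\begin{proof}
Fix an $\epsilon$-bisimulation $R$ and consider the maps $f$ on the disjoint union of the two models such that $|f(a)-f(b)|\le\epsilon$ for all $(a,b)\in R$. They include the atoms and constants and are closed under negation, shifts, and arbitrary joins and meets. They are also closed under~$\sug r$. Indeed, $\pi_a(f\ge s)\le\pi_b(f\ge s-\epsilon)+\epsilon$ gives $(\sug rf)(a)\le(\sug rf)(b)+\epsilon$, and symmetrically. Induction on formulas, with transfinite iteration for fixed points, proves the first claim.

For the second claim, replace $\epsilon$ by $d^K(a,b)$ and use $|(\Diamond f)(a)-(\Diamond f)(b)|\le F(d^K)(a,b)=d^K(a,b)$.
\end{proof}

Two models on the same state set are \emph{$\eta$-close} if $\norm{\ell(a)-\ell'(a)}\le\eta$ and $|\pi_a(S)-\pi'_a(S)|\le\eta$ for all states~$a$ and all sets~$S$.

\begin{lem}\label{lem:perturb}
For every $\phi\in\QMSO$ there is an integer $L\ge1$ with the following property. The value of $\phi$ changes by at most $L\eta$ if the model is replaced by an $\eta$-close one and the free set variables are changed pointwise by at most~$\eta$.
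\end{lem}
\begin{proof}
Induction on~$\phi$. A connective multiplies $L$ by its Lipschitz constant, and quantifiers preserve~$L$. An expectation adds~$1$, since $|\int g\dif\pi-\int g\dif\pi'|\le\sup_S|\pi(S)-\pi'(S)|$ for $[0,1]$-valued~$g$.
\end{proof}

\begin{lem}\label{lem:lipschitz}
If $\phi(x)\in\QMSO$ is invariant, then $|\phi(a)-\phi(b)|\le L\cdot d^P(a,b)$, with $L$ as in Lemma~\ref{lem:perturb}. The same holds if hypothesis and conclusion are restricted to finite models.
\end{lem}
\begin{proof}
Let $R$ be an $\eta$-bisimulation between $\CA$ and~$\CB$, with a chosen coupling $\omega_{a,b}$ for each $(a,b)\in R$. We define models $\CC_1,\CC_2$ on the disjoint union of $R$, $A$ and~$B$. In both, $A$ and $B$ keep their structure. In $\CC_1$, the state $(a,b)\in R$ has label $\ell(a)$. It draws a pair $(a',b')$ from $\omega_{a,b}$ and moves to that pair if it lies in~$R$, and to $a'$ otherwise. In $\CC_2$, it has label $\ell(b)$ and moves to $b'$ instead of~$a'$.

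The two models are $\eta$-close. The state $(a,b)$ is bisimilar to $a$ in~$\CC_1$ and to $b$ in~$\CC_2$. Hence $|\phi(a)-\phi(b)|\le L\eta$. If $\CA$ and $\CB$ are finite, then so are $\CC_1$ and~$\CC_2$.
\end{proof}

\section{Automata and Small Models}\label{sec:automata}

A \emph{tree} is a model with a root from which every state is reached by exactly one path of successors. We write $\phi(T)$ and $d^P(a,T)$ for the values at the root of a tree~$T$. Every state is bisimilar to the root of its unravelling, which is a tree.

A \emph{picture} over a finite set~$Q$ is a tuple $(\ell,Y,\pi,U)$. Here $\ell$ is a label, $Y$ is a countable set, $\pi$ is a strictly positive distribution on~$Y$, and $U\colon Y\to\mathcal P(Q)$. If $\ell$ is terminating, we require instead that $Y$ be empty.

\begin{defn}
An \emph{automaton} $\bA$ has a finite set $Q$ of states, a set $I\subseteq Q$ of initial states, priorities $\Omega\colon Q\to\mathbb N$, and for each $q\in Q$ a class $\Delta(q)$ of pictures over~$Q$ that is closed under renaming~$Y$.

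Its \emph{acceptance game} on a model has positions $(a,q)$. Let $Y$ be the set of successors of~$a$. Player $\exists$ chooses $U$ with $(\ell(a),Y,\pi_a,U)\in\Delta(q)$, and then $\forall$ moves to some $(b,q')$ with $q'\in U(b)$. A player who cannot move loses. An infinite play is won by~$\exists$ iff the largest priority occurring infinitely often is even. We say that $\bA$ \emph{accepts $a$ from~$q$} if $\exists$ wins from $(a,q)$, and that $\bA$ \emph{accepts} $a$ if it does so from some $q\in I$.

The automaton is \emph{nondeterministic} if in its pictures every $U(y)$ is a singleton. A winning strategy on a tree is then an \emph{accepting run}, which assigns one state to each node.
\end{defn}

\noindent The classes $\Delta(q)$ are arbitrary. They need not be definable, continuous or invariant. We use two standard facts: parity games with finitely many priorities are positionally determined on arbitrary graphs~\cite{EJ91,Zie98}, and every $\omega$-regular language is recognized by a deterministic parity automaton~\cite{Tho97}.

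\begin{lem}\label{lem:simulation}
For every $n$ there is $K$ such that the following holds. If $\bA$ has at most $n$ states and $J\subseteq Q$, then some nondeterministic automaton with at most $K$ states accepts exactly the trees for which $J$ is the set of states from which $\bA$ accepts them.
\end{lem}
\begin{proof}
Put $J^\exists=J$ and $J^\forall=Q\setminus J$. A \emph{certificate} on a tree assigns to each node $v$ and each player~$i$ a relation $M^i_v\subseteq Q\times Q$, which at the root is the identity on~$J^i$. Writing $R^i_v$ for the range of $M^i_v$, we require the following.
\begin{enumerate}
\item For $q\in R^\exists_v$, the move $w\mapsto\{q'\mid(q,q')\in M^\exists_w\}$ is legal at $(v,q)$.
\item For $q\in R^\forall_v$ and every legal move $U$ at $(v,q)$, there are a child $w$ and $q'\in U(w)$ with $(q,q')\in M^\forall_w$.
\item On every infinite branch $v_0v_1\dots$ from the root, every sequence $q_0q_1\dots$ with $q_0\in J^i$ and $(q_j,q_{j+1})\in M^i_{v_{j+1}}$ for all~$j$ is winning for~$i$.
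\end{enumerate}
A certificate gives each player $i$ a winning strategy from the root and every state in~$J^i$. Conversely, take positional winning strategies. Working downwards from the root, let $M^i_w$ for a child $w$ of $v$ consist of the pairs $(q,q')$ such that $q\in R^i_v$ and a round consistent with the strategy of~$i$ leads from $(v,q)$ to $(w,q')$. Conditions (1) and~(2) are clear. Condition~(3) holds because, by positionality, such rounds concatenate to a play consistent with the strategy.

The required automaton guesses a certificate. Its transitions check (1) and~(2). Condition~(3) is an $\omega$-regular property of the sequence of relations on a branch, and is checked by running a deterministic parity automaton along all branches. That word automaton depends only on $Q$, $J$ and $\Omega$, and we may assume that $\Omega$ is bounded by~$2n$. So the number of states is bounded in terms of~$n$.
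\end{proof}

\begin{lem}[Small models]\label{lem:small}
For every $n$ there is $K$ such that the following holds. For every automaton $\bA$ with at most $n$ states and every tree~$T$, there is a tree $T'$ that $\bA$ accepts from the same states as~$T$ and whose root is bisimilar to a state of a model with at most $K$ states.
\end{lem}
\begin{proof}
Take the nondeterministic automaton of Lemma~\ref{lem:simulation} that accepts~$T$. Consider the parity game on its states in which $\exists$ chooses a picture in $\Delta(q)$ with $Y\subseteq\mathbb N$, and $\forall$ chooses $y\in Y$ and moves to the state in $U(y)$. An accepting run on $T$ shows that $\exists$ wins from an initial state. So she has a positional winning strategy, which selects one picture for each winning state. Unfolding these pictures gives a tree $T'$ with an accepting run.

Make the winning states into a model: $q$ gets the label of its picture, and the image under $U$ of the distribution of its picture. The graph of the run is a $0$-bisimulation between $T'$ and this model.
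\end{proof}

\begin{lem}\label{lem:formula-aut}
For $\phi(x)\in\QMSO$ and reals $s<s'$, some nondeterministic automaton accepts all trees with $\phi(T)\ge s'$ and no tree with $\phi(T)\le s$.
\end{lem}
\begin{proof}
First consider two-valued monadic second-order logic on trees, with the following atomic statements: $Z\subseteq Z'$; $Z$ is a singleton; $Z$ consists of the root; $p(v)\ge c$ for all $v\in Z$; and $\pi_v(Z')\ge c$ for all $v\in Z$. Code free set variables as additional components of labels. Each atomic statement is evidently recognized by an automaton. Lemma~\ref{lem:simulation}, applied to disjoint unions of automata, shows that Boolean combinations are recognized by nondeterministic automata. For these, $\exists Z$ is handled by deleting the $Z$-component from the labels in all pictures. So every formula of this logic is recognized by a nondeterministic automaton.

Now let $G_m=\{0,\frac1m,\dots,1\}$. We define a $G_m$-valued version $\phi^{(m)}$ of $\phi$ as follows. Restrict fuzzy variables to $G_m$-valued maps. Round down to $G_m$ the values of atoms and connectives. In an expectation
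\[
\textstyle\int g\dif\pi_v=\frac1m\sum_{j=1}^m\pi_v(g\ge j/m)
\]
of a $G_m$-valued map~$g$, round down each of the $m$ probabilities and then the result.

By induction, $|\phi-\phi^{(m)}|\le C/m$ on $G_m$-valued assignments, for a constant $C$ that depends only on~$\phi$. The step for a fuzzy quantifier uses Lemma~\ref{lem:perturb}. Also by induction, each condition $\phi^{(m)}=c$ is definable in the two-valued logic: individual variables are coded by singletons and $G_m$-valued maps by $m$ sets, and all suprema are attained. Choose $m$ with $C/m<(s'-s)/2$, and take an automaton for $\phi^{(m)}\ge(s+s')/2$.
\end{proof}

\section{The Distance to an Automaton}\label{sec:distaut}

Fix $N\ge1$. A picture is \emph{$N$-uniform} if the entries of its label are multiples of $1/N$ and $Y$ is either empty or consists of $N$ points of probability $1/N$ each. An \emph{$N$-tree} is a tree whose labels and distributions have this form.

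\begin{lem}\label{lem:round}
If $a$ is a state of a model with at most $K<N$ states, then $d^P(a,T)\le K/N$ for some $N$-tree~$T$.
\end{lem}
\begin{proof}
For each transient state $b$ choose integers $n_b(b')\ge\lfloor N\pi_b(b')\rfloor$ with sum~$N$. Build a tree whose nodes are tagged by states, with the root tagged~$a$. A node tagged $b$ carries the label $\ell(b)$ rounded down, and if $b$ is transient it has $n_b(b')$ children tagged~$b'$. Relating each node to its tag gives a $K/N$-bisimulation.
\end{proof}

Let $\bA$ be a nondeterministic automaton, and let $L_N(q)$ be the set of $N$-trees that it accepts from~$q$. Up to renaming, an $N$-uniform picture of $\bA$ is determined by its label $\ell$ and its \emph{histogram}~$h$. Here $h(q')$ is the fraction of points that carry~$q'$, and $h=0$ if $\ell$ is terminating. Let $\Delta_N(q)$ be the finite set of pairs $(\ell,h)$ that arise from $N$-uniform pictures in $\Delta(q)$ and satisfy $L_N(q')\neq\emptyset$ whenever $h(q')>0$.

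The closed formula
\[
\mathsf{near}_\ell=\bigwedge_{p\in\At\cup\{t\}}\neg(p\ominus\ell_p)\land\neg\big(\neg p\ominus(1-\ell_p)\big)
\]
has the value $1-\norm{\ell(a)-\ell}$ at~$a$. Consider the system of equations
\begin{equation}\label{eq:system}
X_q=\bigvee_{(\ell,h)\in\Delta_N(q)}\Big(\mathsf{near}_\ell\land\bigwedge_{S\subseteq Q}\sug{1-h(S)}\bigvee_{q'\in S}X_{q'}\Big)\qquad(q\in Q).
\end{equation}
We eliminate the variables in order of increasing priority, taking $\nu$ for even and $\mu$ for odd priorities. This yields a closed formula $\psi_q\in\muS$ for each~$q$.

For $0<s<1$, let $\bA^s$ be the automaton with the states and priorities of~$\bA$ in which $U$ is legal at $(a,q)$ iff for some $(\ell,h)\in\Delta_N(q)$,
\begin{equation}\label{eq:legal}
\begin{aligned}
\norm{\ell(a)-\ell}&\le1-s,\\
\pi_a(\{b\mid U(b)\cap S\neq\emptyset\})&\ge h(S)-(1-s)\quad\text{for all }S\subseteq Q.
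\end{aligned}
\end{equation}
This is the right-hand side of~\eqref{eq:system} evaluated at level~$s$.

We recall the game semantics of fixed point equations~\cite{AN01,BKMP19}. Suppose that a system $X_q=F_q(\bar X)$ of monotone operators on a powerset is solved as above. Then $a$ lies in the $q$-th component of the solution iff $\exists$ wins from $(a,q)$ the parity game in which she chooses sets $\bar U$ with $a\in F_q(\bar U)$ and $\forall$ moves to some $(b,q')$ with $b\in U_{q'}$. In our case only the successors of $a$ matter for the choice of~$\bar U$. So $\sem{\psi_q}_s$ is the set of states that $\bA^s$ accepts from~$q$, and Lemma~\ref{lem:cut} gives
\begin{equation}\label{eq:cut}
\psi_q(a)>s\ \Longrightarrow\ \bA^s\text{ accepts $a$ from }q\ \Longrightarrow\ \psi_q(a)\ge s.
\end{equation}
The formulas $\psi_q$ and the automata $\bA^s$ depend on~$N$, but the number of states of $\bA^s$ does not. We now show that on small models, $\psi_q$ is almost one minus the distance to $L_N(q)$.

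\begin{lem}\label{lem:distaut}
Let $a$ be a state of a model~$\CA$.
\begin{enumerate}
\item For every $T\in L_N(q)$ we have $\psi_q(a)\ge1-d^P(a,T)$.
\item If $\CA$ has at most $K$ states and $0<s<\psi_q(a)$, then there is $T\in L_N(q)$ with
\[
d^P(a,T)\le1-s+K|Q|/N.
\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) The pictures in an accepting run on $T$ give pairs in $\Delta_N$, since the subtrees of $T$ witness the required non-emptiness. So the run is a winning strategy for $\bA^s$, for every~$s$. By~\eqref{eq:cut}, $\psi_q(T)=1$. Now apply Lemma~\ref{lem:nonexp}.

(2) By~\eqref{eq:cut}, $\exists$ has a positional strategy for $\bA^s$ that wins from $(a,q)$. We build $T$ from the root downwards. Some of its nodes are tagged with winning positions, and the root is tagged $(a,q)$.

Let $v$ be tagged $(b,u)$. Let $U$ be the move prescribed at this position, with witness $(\ell,h)\in\Delta_N(u)$ for~\eqref{eq:legal}. Give $v$ the label~$\ell$. Since $1-s<1$, the label $\ell$ is terminating iff $b$ is, and in that case $v$ is a leaf.

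Otherwise consider the following finite network. There is an edge of capacity $h(u')$ from the source to each $u'\in Q$. There is an edge of infinite capacity from $u'$ to each successor $b'$ of $b$ with $u'\in U(b')$. There is an edge of capacity $\pi_b(b')$ from $b'$ to the sink. If $S$ is the set of automaton states on the source side of a cut, then by~\eqref{eq:legal} the cut has capacity at least
\[
h(Q\setminus S)+\pi_b(\{b'\mid U(b')\cap S\neq\emptyset\})\ge s.
\]
So there is a flow of value at least~$s$. Let $f(b',u')$ be its value on the edge from $u'$ to $b'$, and put $n(b',u')=\lfloor Nf(b',u')\rfloor$. Then
\begin{equation}\label{eq:flow}
\sum_{b'}\frac{n(b',u')}N\le h(u'),\qquad
\sum_{u'}\frac{n(b',u')}N\le\pi_b(b'),\qquad
\sum_{b',u'}\frac{n(b',u')}N\ge s-\frac{K|Q|}N.
\end{equation}
Give $v$ exactly $N$ equiprobable children, of which $Nh(u')$ carry the automaton state~$u'$. Of these, $n(b',u')$ are tagged $(b',u')$, for each~$b'$. At each remaining child that carries~$u'$, attach a tree from $L_N(u')$ together with an accepting run. Such a tree exists because $h(u')>0$.

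The result is an $N$-tree with a run of $\bA$, since the picture at $v$ has label $\ell$ and histogram~$h$. An infinite branch either stays among the tagged nodes, where it follows a play consistent with the winning strategy, or enters one of the attached accepting runs. Hence $T\in L_N(q)$.

Finally put $\eta=1-s+K|Q|/N$. If $\eta\ge1$ there is nothing more to show. Otherwise relate each state $b$ to all nodes with a tag of the form $(b,u)$. For such a node, put weight $1/N$ on each pair that consists of a state $b'$ and a child with a tag $(b',u')$. By~\eqref{eq:legal} and~\eqref{eq:flow}, these weights show that the relation is an $\eta$-bisimulation.
\end{proof}

\section{A Quantitative Janin--Walukiewicz Theorem}\label{sec:main}

By Lemmas~\ref{lem:st} and~\ref{lem:nonexp}, $\muS$ is contained in the fragment of $\QMSO$ that is non-expansive w.r.t.~$d^P$. We can now show that it is dense in this fragment.

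\begin{thm}[Quantitative Janin--Walukiewicz theorem]\label{thm:main}
Let $\phi(x)$ be a formula of $\QMSO$.
\begin{enumerate}
\item $\phi$ is non-expansive w.r.t.\ Prokhorov distance iff it is approximable by closed formulas of~$\muS$.
\item $\phi$ is invariant under bisimilarity iff it is approximable by formulas $\psi\oplus\dots\oplus\psi$ with $\psi\in\muS$ closed.
\end{enumerate}
\end{thm}
\begin{proof}
Both `if' directions follow from Lemma~\ref{lem:nonexp}, as non-expansiveness and invariance pass to uniform limits. For the converse in~(1), let $\phi$ be non-expansive and let $k\ge2$. We construct $\psi\in\muS$ with $\norm{\phi-\psi}\le5/k$.

\emph{Construction.} For $i=0,\dots,k$, Lemma~\ref{lem:formula-aut} gives a nondeterministic automaton $\bA_i$, with initial states~$I_i$, such that for all trees~$T$,
\begin{equation}\label{eq:sandwich}
\phi(T)\ge i/k\ \Longrightarrow\ \bA_i\text{ accepts }T\ \Longrightarrow\ \phi(T)>(i-1)/k.
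\end{equation}
Let $\bA$ be the disjoint union of the $\bA_i$, with state set~$Q$. Let $K\ge1$ be the bound of Lemma~\ref{lem:small} for $n=k|Q|$. Now put $N=2kK|Q|$ and $\delta=K|Q|/N=1/(2k)$. With the formulas $\psi_q$ that Section~\ref{sec:distaut} associates to $\bA$ and~$N$, define
\[
\psi=\bigvee_{i=0}^k\ \bigvee_{q\in I_i}\psi_q\ominus(1-i/k).
\]

\emph{Small models.} Let $a$ be a state of a model with at most $K$ states. We show that $|\phi(a)-\psi(a)|\le2/k$.

Let $q\in I_i$ and $0<s<\psi_q(a)$. Lemma~\ref{lem:distaut}(2) gives a tree $T$ accepted by $\bA_i$ with $d^P(a,T)\le1-s+\delta$. By non-expansiveness and~\eqref{eq:sandwich},
\[
\phi(a)\ge(i-1)/k-(1-s)-\delta=s-(1-i/k)-1/k-\delta.
\]
Letting $s$ tend to $\psi_q(a)$ bounds the disjunct for~$q$; if $\psi_q(a)=0$, that disjunct vanishes. Thus $\psi(a)\le\phi(a)+1/k+\delta$.

Conversely, Lemma~\ref{lem:round} gives an $N$-tree $T$ with $d^P(a,T)\le\delta$. Put $i=\lfloor k\phi(T)\rfloor$. By~\eqref{eq:sandwich}, $T\in L_N(q)$ for some $q\in I_i$. Then $\psi_q(a)\ge1-\delta$ by Lemma~\ref{lem:distaut}(1), and so
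\[
\psi(a)\ge i/k-\delta\ge\phi(T)-1/k-\delta\ge\phi(a)-1/k-2\delta.
\]

\emph{Arbitrary models.} Since $\phi$ and $\psi$ are invariant, it suffices to consider the root of a tree~$T$. The disjoint union of $\bA,\bA^{1/k},\dots,\bA^{(k-1)/k}$ has $k|Q|$ states. Apply Lemma~\ref{lem:small} to it, obtaining a tree~$T'$. By invariance and the previous step, $|\phi(T')-\psi(T')|\le2/k$.

The trees $T$ and $T'$ are accepted by the same automata~$\bA_i$, so $|\phi(T)-\phi(T')|\le2/k$ by~\eqref{eq:sandwich}. By~\eqref{eq:cut}, no multiple of $1/k$ lies strictly between $\psi_q(T)$ and $\psi_q(T')$, for any~$q$. Hence $|\psi(T)-\psi(T')|\le1/k$. Together, these bounds give $|\phi(T)-\psi(T)|\le5/k$, which proves~(1).

For~(2), let $\phi$ be invariant. By Lemma~\ref{lem:lipschitz}, the $\QMSO$ formula $\phi/L$ is non-expansive for some integer~$L$. By~(1), there is $\psi$ within $\epsilon/L$ of $\phi/L$. The $L$-fold sum $\psi\oplus\dots\oplus\psi$ is then within $\epsilon$ of~$\phi$.
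\end{proof}

\begin{rem}
For formulas with Zadeh or \L{}ukasiewicz connectives, the approximants can be computed from $\phi$ and~$\epsilon$. The state sets, and hence $K$ and~$N$, are computable. The classes $\Delta(q)$ are infinite, but the constructions in Lemmas~\ref{lem:simulation} and~\ref{lem:formula-aut} determine the $N$-uniform pictures of a new automaton from those of the old ones, and there are finitely many of these up to renaming. Emptiness of $L_N(q)$ is decided by a finite parity game.
\end{rem}

\begin{rem}
Approximation cannot be replaced by equivalence, even for first-order formulas. The formula
\[
\tfrac14\land\diabind xy{\diabind xz{\neg t(y)\land\neg t(z)}}
\]
has the value $\min(u^2,\frac14)$, where $u$ is the probability of moving to a terminating state. This is a $1$-Lipschitz function of~$u$, and $u$ is non-expansive w.r.t.\ both $d^P$ and~$d^K$.

Now let a state move with probability $u$ to a terminating state and otherwise to a state with a self-loop. The values of formulas at the two successors do not depend on~$u$. It follows by induction that every formula of $\muS$, and every modal formula, has a value at the first state that is piecewise linear in~$u$. In particular, the theorem of~\cite{WSPK18} cannot be sharpened to exact equivalence either.
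\end{rem}

\section{Fixed Points of Expectations}\label{sec:expectation}

We turn to the Kantorovich distance and the probabilistic $\mu$-calculus. We use the following result~\cite[Theorem~4.2]{WSPK18}: on every model, $d_n$ is a pseudometric, and the modal formulas of rank at most~$n$ are uniformly dense in the $[0,1]$-valued maps that are non-expansive w.r.t.~$d_n$. The rank is the nesting depth of $\Diamond$ and atoms.

\begin{thm}[Collapse]\label{thm:collapse}
A formula $\phi(x)$ of $\QMSO$ is non-expansive w.r.t.\ Kantorovich distance iff it is approximable by modal formulas. For precision $0<\epsilon<1$, rank $\lceil8L\epsilon^{-1}\ln(4/\epsilon)\rceil$ suffices, with $L$ as in Lemma~\ref{lem:perturb}. The same holds over finite models.
\end{thm}
\begin{proof}
The `if' direction follows from Lemma~\ref{lem:nonexp}. Conversely, let $\phi$ be non-expansive, put $\eta=\epsilon/(8L)$, and let $n$ be the stated rank.

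For a model $\CA$, form $\CA^\eta$ by adding a terminating state~$\bot$, at which all atoms are~$0$, and replacing $\pi_a$ at each transient state by $(1-\eta)\pi_a+\eta\delta_\bot$. Write $a^\eta$ for the copy of~$a$. The pairs $(a,a^\eta)$ form an $\eta$-bisimulation, so $|\phi(a)-\phi(a^\eta)|\le L\eta$ by Lemma~\ref{lem:lipschitz}. We claim that for all~$j$,
\[
d^K(a^\eta,b^\eta)\le d_j(a,b)+(1-\eta)^j.
\]
This is trivial for $j=0$. In the inductive step we use $d^K=F(d^K)$. The label distance is at most $d_{j+1}(a,b)$, which settles the case where $a$ or $b$ is terminating. Otherwise, a coupling $\omega$ of $\pi_a$ and $\pi_b$ gives the coupling $(1-\eta)\omega+\eta\delta_{(\bot,\bot)}$ in the new models. The integral of $d^K$ under it is at most $\int d_j\dif\omega+(1-\eta)^{j+1}$, and taking the infimum over $\omega$ proves the claim. Therefore
\begin{equation}\label{eq:almost}
|\phi(a)-\phi(b)|\le d_n(a,b)+2L\eta+(1-\eta)^n\le d_n(a,b)+\epsilon/2.
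\end{equation}

Let $\mathcal U$ be the disjoint union of all models whose states are natural numbers, or of all finite such models in the finite case. Every state of a model under consideration is bisimilar to a state of~$\mathcal U$, since its reachable part is countable. Evaluating $\phi$ in the respective summands, put
\[
g(a)=\inf_{b\in\mathcal U}\big(\phi(b)+d_n(a,b)\big).
\]
Then $g$ is non-expansive w.r.t.~$d_n$, and $\phi-\epsilon/2\le g\le\phi$ by~\eqref{eq:almost}. Some modal formula of rank at most $n$ is within $\epsilon/2$ of $g$ on~$\mathcal U$. By invariance, it is within $\epsilon$ of $\phi$ everywhere.
\end{proof}

\begin{rem}
Unlike in the first-order case, the rank has to grow with the precision. The discounted reachability formula $\mu X.\,p\lor\frac12\Diamond X$ is non-expansive and depends on arbitrarily deep states. As its body is a contraction with factor~$\frac12$, it is defined in $\QMSO$ by
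\[
\sup_X\Big(X(x)\ominus2\sup_y\big(X(y)\ominus(p\lor\tfrac12\Diamond X)(y)\big)\Big).
\]
Undiscounted reachability $\mu X.\,p\lor\Diamond X$, on the other hand, is at distance at least $\frac12$ from every formula of $\QMSO$. Its value at a self-loop with $p=0$ jumps from $0$ to $1$ when an arbitrarily small probability is diverted to a state with $p=1$, so Lemma~\ref{lem:perturb} applies.
\end{rem}

To embed the probabilistic $\mu$-calculus, one therefore needs a discontinuous construct. Let $\QMSO^\le$ be $\QMSO$, restricted to Zadeh connectives and extended by \emph{comparisons} $[\phi\le\psi]$ with values in $\{0,1\}$. With $X$ fuzzy, the Knaster--Tarski formula
\[
\ST_x(\mu X.\,\psi)=\forall X.\ X(x)\lor\neg\forall y.\,[\ST_y(\psi)\le X(y)]
\]
and its dual translate the probabilistic $\mu$-calculus with Zadeh connectives into $\QMSO^\le$. However, the logic is now too strong.

\begin{thm}\label{thm:nogo}
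There is a formula $\Phi(x)$ of $\QMSO^\le$ that is non-expansive w.r.t.\ Kantorovich distance and satisfies $\norm{\Phi-\psi}\ge1/10$ for every closed formula $\psi$ of the probabilistic $\mu$-calculus. Finite models suffice to witness this bound.
\end{thm}
\begin{proof}
Fix an atom~$p$. For real $e\ge0$ put
\[
W_e=\mu X.\,p\lor(\Diamond X\ominus e),\qquad H_e=W_e\land\neg W_e,\qquad V_e=\mu Y.\,(p\land\Diamond H_e)\lor\Diamond Y,
\]
and let
\[
\Phi=\Diamond t\land\Diamond\neg t\land\sup_{e\in[0,1]}\Diamond(H_e\land V_e).
\]
Informally, $H_e$ is large when the waiting time for $p$ is about $1/(2e)$. So $\Phi$ asks whether the next waiting time is comparable to some later one. By Lemma~\ref{lem:nonexp}, $\Phi$ is a supremum of non-expansive properties, and hence non-expansive.

\emph{Definability.} We have to express subtraction of a quantified number, and we use the branching at the current state $x$ to do so. If $\Diamond t\land\Diamond\neg t$ vanishes at~$x$, then so does $\Phi$, whatever the last conjunct is. Otherwise one of $t$ and $\neg t$ has a probability $\beta\in(0,\frac12]$ under~$\pi_x$. Call it~$\sigma$; it can be selected by a comparison. For formulas $u,v$ that do not contain~$z$, the formula
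\[
\mathsf{mix}(u,v)=\diabind xz{(\sigma(z)\land u)\lor(\neg\sigma(z)\land v)}
\]
has the value $\beta u+(1-\beta)v$. So for a fuzzy variable~$E$,
\[
[\mathsf{mix}(u,0)\le\mathsf{mix}(v,E(x))]=1\iff u\ominus e\le v,\qquad\text{where }e=\tfrac{1-\beta}{\beta}E(x).
\]
With this comparison we can say that $X$ is a pre-fixed point of the operator defining~$W_e$. The Knaster--Tarski formula then defines $W_e$, $H_e$ and $V_e$ with parameters $x$ and~$E$. As $E$ varies, $e$ ranges over an interval containing $[0,1]$, and values above $1$ act like~$1$. So $\exists E$ expresses the supremum.

\emph{Test models.} Let $m\ge1$ and $0<r\le1$. A state $a_0$ moves with probability $\frac12$ each to a terminating state~$b_0$ and to a state~$a_1$. The state $a_1$ moves to a state $b_1$ with probability~$r$ and otherwise to itself. From $b_1$ there is a finite deterministic path on which the values of $p$ spell
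\[
1\,0^{81}\,1\,0^{81^2}\,1\cdots1\,0^{81^m}\,1.
\]
At $a_0$, $a_1$ and $b_0$ we let $p=0$, and all other atoms vanish everywhere.

Put $\tau(u)=\max(0,\min(u,1-u))$. On the path, $n$ steps before the next~$1$, we have $W_e=1\ominus ne$ and so $H_e=\tau(ne)$. At $a_1$, the equation $X=((1-r)X+r)\ominus e$ has the unique solution $1\ominus e/r$, so $H_e(a_1)=\tau(e/r)$. Moreover $V_e(a_1)=V_e(b_1)=\max_{1\le j\le m}\tau(81^je)$, and $H_e(b_0)=0$. Thus
\[
\Phi(a_0)=\tfrac12\sup_e\max_{1\le j\le m}\min\big(\tau(e/r),\tau(81^je)\big).
\]
Let $r=9^{-i}$ with $2\le i\le2m+1$. For even~$i$, the choice $e=r/2$ gives $\Phi(a_0)=\frac14$. For odd~$i$, the two arguments of $\tau$ always differ by a factor of at least~$9$. Since $\min(u,1\ominus9u)\le\frac1{10}$, we get $\Phi(a_0)\le\frac1{20}$. So if $\norm{\Phi-\psi}<\frac1{10}$, then for every~$m$ the set
\[
D_m=\{r\in(0,1]\mid\psi(a_0)>\tfrac3{20}\}
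\]
has at least $m$ connected components.

\emph{The calculus cannot oscillate so often.} Let $B$ be the set of states other than $a_0$ and~$a_1$. It is closed under successors and does not depend on~$r$. Assume that no variable is bound twice in~$\psi$. Give each variable, on~$B$, the value of the fixed point formula that binds it. This assigns values on $B$ to all subformulas. Let $\bar v$ list these values at $b_0$ and~$b_1$. The length of $\bar v$ depends only on~$\psi$.

Keep these values on $B$ and let the variables take arbitrary values at $a_0$ and~$a_1$. We claim that the values of each subformula at $a_0$ and $a_1$ are semialgebraic functions of $r$, $\bar v$ and the values of the variables at $a_0$ and~$a_1$, and that these functions do not depend on~$m$. This follows by induction. Connectives are semialgebraic, and $\Diamond$ contributes polynomials. Since $B$ is closed under successors, a fixed point can be computed first on $B$ and then on $\{a_0,a_1\}$, with the values on $B$ held fixed. The second step is first-order definable over the real field, and hence semialgebraic by the Tarski--Seidenberg theorem.

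Consequently all $D_m$ are fibres of one semialgebraic set. The number of connected components of such fibres is uniformly bounded~\cite[Chapter~3]{vdD98}, which is a contradiction.
\end{proof}

\begin{rem}
The obstruction is not tied to comparisons. Suppose that a logic contains the probabilistic $\mu$-calculus with Zadeh and \L{}ukasiewicz connectives, allows an atom to be replaced by $E(x)$, and is closed under $\exists E$ for fuzzy~$E$. Then it defines $\Phi$ directly, by taking $e=E(x)$. So the conclusion of Theorem~\ref{thm:nogo} holds for every such logic.
\end{rem}

\section{Conclusions}

Quantitative probabilistic monadic second-order logic has a Janin--Walukiewicz theorem. Its invariant formulas are Lipschitz w.r.t.\ Prokhorov distance, and the Sugeno $\mu$-calculus is dense in its non-expansive fragment. For the Kantorovich distance, the non-expansive fragment contains nothing beyond limits of modal formulas. With comparisons added, that fragment outgrows the probabilistic $\mu$-calculus.

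Two questions remain open. First, we have not proved Theorem~\ref{thm:main} over finite models. Our argument evaluates formulas on infinite trees, and a finite version would presumably need a metric form of the algebraic method of~\cite{CDK25}. Second, Theorems~\ref{thm:collapse} and~\ref{thm:nogo} do not exclude a characterization of the expectation-based calculus within some intermediate logic. Such a logic would have to define fixed points of expectations without letting a quantified real number be subtracted inside them.

\end{document}
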